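\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of stability with eddy diffusion]{A short proof of stability and anisotropic decay for the three-dimensional compressible Navier--Stokes equations with eddy diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
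We consider the barotropic compressible Navier--Stokes equations in $\R^3$ with a viscosity that dissipates only the horizontal gradient and the divergence of the velocity. Feng, Hong, Wang and Wu showed that small $H^N$ perturbations of a constant state, $N\ge3$, generate global solutions, and they obtained anisotropic decay rates for localized data. We give a short, self-contained proof of both results. The decay argument uses the fact that the vertical velocity decays as fast as the density. With this information the whole nonlinearity is integrable in time in a single norm, and every rate follows from one application of Duhamel's formula. No eigenvalue computation or time-weighted energy estimate is needed. Under the same hypotheses, the proof also removes the two logarithmic losses of the original theorem and improves its exponent $16/15$ to $9/8$.
\end{abstract}

\maketitle

\section{Introduction}

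When the vertical shear viscosity of a compressible fluid is neglected, as it often is in geophysical models, the components of a small perturbation no longer decay at a common rate. A proof of asymptotic stability must then decide which rates to keep track of. We show that a suitable choice reduces the decay analysis to one linear estimate and one nonlinear estimate.

The density $\rho$ and the velocity $\uu=(\uu_h,u_3)$ solve
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\uu)=0,\\[1mm]
(\rho\uu)_t+\dv(\rho\uu\otimes\uu)+\nabla P(\rho)=\mu\Delta_h\uu+(\mu+\zeta)\nabla\dv\uu
\end{cases}
\end{equation}
in $(0,\infty)\times\R^3$, where $\Delta_h=\partial_1^2+\partial_2^2$. We assume that $P$ is smooth with $P'>0$, and that $\mu>0$ and $3\zeta+2\mu>0$. In particular $\nu:=\mu+\zeta>0$. For a fixed constant $\bar\rho>0$ we prescribe
\begin{equation}\label{data}
(\rho,\uu)|_{t=0}=(\rho_0,\uu_0),\qquad (\rho,\uu)\to(\bar\rho,0)\quad\text{as }|x|\to\infty .
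\end{equation}

\medskip
\noindent\textbf{Background and earlier work.}
For full viscosity, global existence and decay near a constant state are due to Matsumura and Nishida \cite{MN79,MN80}. We use their device of recovering dissipation for the density from a cross term in the energy, and also its Fourier version, due to Umeda, Kawashima and Shizuta \cite{UKS}.

For incompressible flows with horizontal viscosity, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} constructed small global solutions by combining anisotropic product estimates with the identity $\partial_3u_3=-\nabla_h\cdot\uu_h$. Ji, Wu and Yang \cite{JWY} obtained decay rates. Xu and Zhang \cite{XZ} found that $u_3$ decays like a three-dimensional heat flow, although $\uu_h$ decays only like a two-dimensional one; see also Fujii \cite{Fujii}.

For compressible flows with anisotropic viscosity, see Bresch and Jabin \cite{BJ} on weak solutions and Gao, Peng, Wu and Yao \cite{GPWY} on the limit of vanishing vertical viscosity in a half-space. The stability and decay theorems for \eqref{NS}--\eqref{data} are due to Feng, Hong, Wang and Wu \cite{FHWW}. Their decay proof computes the Green matrix, estimates the Duhamel integral separately for each derivative of order at most two, and couples these bounds to time-weighted energy estimates.

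In \cite{FHWW2} the same authors treat the heat-conducting system with data of only $H^2$ regularity. Among many finer results, they obtain there the rate $(1+t)^{-3/4}$ for the density and for $u_3$, and a bound for $\partial_3\uu$ without logarithm by means of vertical characteristics. The main theorems of \cite{FHWW2} do not cover \eqref{NS}, and they give no rate for $\partial_3^2\uu_h$.

\medskip
\noindent\textbf{Notations.}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of time and of the solution, and $a\sim b$ if $a\lesssim b\lesssim a$. The letter $c$ denotes positive constants of the same kind. The norm of $L^2(\R^3)$ is $\|\cdot\|$ and its inner product is $\langle\cdot,\cdot\rangle$. The inner product of $H^m$ is $\langle\phi,\psi\rangle_m=\sum_{|\alpha|\le m}\langle\partial^\alpha\phi,\partial^\alpha\psi\rangle$. We put $\nabla_h=(\partial_1,\partial_2)$, $L^p_vL^q_h=L^p(\R_{x_3};L^q(\R^2_{x_1x_2}))$ and
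\[
\|\phi\|_Y=\sum_{k=0}^2\|\partial_3^k\phi\|_{L^2_vL^1_h}.
\]

\medskip
The first result is \cite[Theorem 1.1]{FHWW}.

\begin{theorem}\label{thm1}
For each integer $N\ge3$ there is $\delta_0>0$ with the following property. If $\|(\rho_0-\bar\rho,\uu_0)\|_{H^N}\le\delta_0$, then \eqref{NS}--\eqref{data} has a unique global classical solution with $\frac12\bar\rho\le\rho\le\frac32\bar\rho$, $(\rho-\bar\rho,\uu)\in C([0,\infty);H^N)$ and
\begin{equation}\label{energy}
\sup_{t\ge0}\|(\rho-\bar\rho,\uu)\|_{H^N}^2+\int_0^\infty\Big(\|\nabla\rho\|_{H^{N-1}}^2+\|(\nabla_h\uu,\dv\uu)\|_{H^N}^2\Big)\dd t\lesssim\|(\rho_0-\bar\rho,\uu_0)\|_{H^N}^2 .
\end{equation}
\end{theorem}

The second result contains \cite[Theorem 1.2]{FHWW}.

\begin{theorem}\label{thm2}
There is $\delta_1>0$ such that, whenever
\[
\delta:=\|(\rho_0-\bar\rho,\uu_0)\|_{H^4}+\|(\rho_0-\bar\rho,\uu_0)\|_{L^1}+\|\uu_0\|_Y\le\delta_1,
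\]
the solution given by Theorem \ref{thm1} with $N=4$ satisfies, for all $t\ge0$,
\begin{align*}
\|(\rho-\bar\rho,\uu)\|_{H^2}&\lesssim\delta(1+t)^{-\frac12},&
\|(\rho-\bar\rho,u_3)\|&\lesssim\delta(1+t)^{-\frac34},\\
\|\nabla_h\uu\|_{H^1}&\lesssim\delta(1+t)^{-1},&
\|(\nabla\rho,\dv\uu)\|_{H^1}+\|\nabla_h^2\uu\|&\lesssim\delta(1+t)^{-\frac98}.
\end{align*}
\end{theorem}

The hypotheses are exactly those of \cite{FHWW}, and each decay estimate stated there follows from one of these four. In \cite{FHWW} the bounds for $\|\rho-\bar\rho\|$ and $\|\partial_3^2\uu\|$ carry an additional logarithm, the exponent for $\|(\nabla\rho,\dv\uu)\|_{H^1}$ is $1$, and the exponent for $\|\nabla_h^2\uu\|$ is $16/15$. We do not claim that $9/8$ is optimal.

\medskip
\noindent\textbf{Strategy of the proof.}
Let $U=(\rho-\bar\rho,\uu)$. Because
\begin{equation}\label{u3}
\partial_3u_3=\dv\uu-\nabla_h\cdot\uu_h,
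\end{equation}
the full gradient of $u_3$ is dissipated, just like that of the density. The linearized flow also gives $u_3$ and $\rho-\bar\rho$ the same rate $t^{-3/4}$. We therefore treat these two unknowns alike. Apart from the horizontal transport $\uu_h\cdot\nabla_hU$, every nonlinear term contains one of them as an undifferentiated factor, so a single product estimate handles all such terms. The worst contribution is
\[
\|u_3\,\partial_3^3\uu\|_{L^2_vL^1_h}\lesssim\|u_3\|^{\frac12}\|\partial_3u_3\|^{\frac12}\|\uu\|_{H^2}^{\frac12}\|\uu\|_{H^4}^{\frac12}\lesssim\delta^2(1+t)^{-\frac38-\frac12-\frac14}=\delta^2(1+t)^{-\frac98}.
\]
If $u_3$ is only given the rate $t^{-1/2}$ of the full velocity, as in \cite{FHWW}, this exponent drops to the borderline value $1$. The highest derivatives in the nonlinearity are interpolated against the unweighted dissipation in \eqref{energy}, and this replaces the time-weighted energy estimates.

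The energy functional, the use of \eqref{u3}, the Helmholtz splitting and the norm $Y$ are as in \cite{FHWW}. The faster decay of $u_3$ is known for the related systems of \cite{XZ,Fujii,FHWW2}. Our contribution is the reduction of the nonlinear decay analysis to the single estimate of Proposition \ref{prop-source}. No result of these papers is used in the proofs.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec-prelim} lists the calculus inequalities that we need. Theorem \ref{thm1} is proved in Section \ref{sec-exist}. Section \ref{sec-lin} contains the linear estimate. Section \ref{sec-nonlin} contains the nonlinear estimate and the proof of Theorem \ref{thm2}.

\section{Preliminaries}\label{sec-prelim}

We freely use Sobolev embeddings, interpolation between the spaces $H^s$, and Agmon's inequality $\|\phi\|_{L^\infty}^2\lesssim\|\phi\|_{H^1}\|\phi\|_{H^2}$. The functions in this section belong to $L^2(\R^3)$, and the right-hand sides are assumed finite. We begin with three well-known anisotropic inequalities.

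\begin{lemma}\label{lem-aniso}
We have
\begin{align}
\|\phi\|_{L^\infty_vL^2_h}&\lesssim\|\phi\|^{\frac12}\|\partial_3\phi\|^{\frac12},\label{trace}\\
\int_{\R^3}|\phi\psi\chi|\dd x&\lesssim\|\phi\|_{H^1}\big(\|\psi\|\,\|\nabla_h\psi\|\,\|\chi\|\,\|\nabla_h\chi\|\big)^{\frac12},\label{triple}\\
\|\phi\|_{L^\infty}&\lesssim\|\nabla_h\phi\|_{H^1}^{\frac23}\|\partial_3\phi\|_{H^1}^{\frac13}\lesssim\|\nabla\phi\|_{H^1}.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
Integrating $\partial_3(\phi^2)$ over a half-space gives \eqref{trace}. Ladyzhenskaya's inequality on each horizontal plane gives $\|\psi\|_{L^2_vL^4_h}^2\lesssim\|\psi\|\|\nabla_h\psi\|$, so \eqref{triple} follows from \eqref{trace} and H\"older's inequality. Sobolev's inequality for $\phi(x_1,x_2,\lambda x_3)$ reads $\|\phi\|_{L^6}\lesssim\lambda^{-1/3}\|\nabla_h\phi\|+\lambda^{2/3}\|\partial_3\phi\|$. Optimizing in $\lambda>0$, we get $\|\phi\|_{L^6}\lesssim\|\nabla_h\phi\|^{2/3}\|\partial_3\phi\|^{1/3}$. Apply this to $\phi$ and $\nabla\phi$, and use $W^{1,6}\subset L^\infty$, to obtain \eqref{sup}.
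\end{proof}

\begin{lemma}\label{lem-moser}
For $m\ge2$,
\begin{equation}\label{prod}
\|\phi\psi\|_{H^m}\lesssim\|\phi\|_{L^\infty}\|\psi\|_{H^m}+\|\nabla^m\phi\|\,\|\psi\|_{L^\infty}\lesssim\|\nabla\phi\|_{H^{m-1}}\|\psi\|_{H^m}.
\end{equation}
For $N\ge3$ and $1\le|\alpha|\le N$,
\begin{equation}\label{comm}
\|[\partial^\alpha,\phi]\psi\|\lesssim\|\nabla\phi\|_{H^{N-1}}\|\psi\|_{H^{|\alpha|-1}}.
\end{equation}
If $\Phi$ is smooth on a compact interval $I\ni0$, $\Phi(0)=0$, and $\phi$ takes values in $I$, then
\begin{equation}\label{comp}
\|\nabla^k\Phi(\phi)\|\le C(\Phi,I,k)\|\nabla^k\phi\|,\qquad k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{prod} and the bound \eqref{comp} are Moser's inequalities \cite[Chapter 13, \S3]{Taylor}. The second inequality in \eqref{prod} follows from \eqref{sup}. The commutator is a combination of products $\partial^\beta\phi\,\partial^{\alpha-\beta}\psi$ with $0\ne\beta\le\alpha$. Measure the two factors in $H^{N-|\beta|}$ and $H^{|\beta|-1}$. These indices are nonnegative and add up to $N-1\ge2$, so the product is bounded in $L^2$.
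\end{proof}

The next product estimate is the one used for the decay.

\begin{lemma}\label{lem-Y}
We have $\|\phi\psi\|_{H^2}+\|\phi\psi\|_Y\lesssim\|\phi\|_{H^2}^{1/2}\|\nabla\phi\|_{H^1}^{1/2}\|\psi\|_{H^2}$.
\end{lemma}

\begin{proof}
The $H^2$ bound follows from \eqref{prod}. For the $Y$ norm we must estimate $\partial_3^i\phi\,\partial_3^j\psi$ in $L^2_vL^1_h$ for $i+j\le2$. If $i=0$, use the bound $\|\phi\|_{L^\infty_vL^2_h}\|\partial_3^j\psi\|$. If $i\ge1$, then $j\le1$, and we use $\|\partial_3^i\phi\|\|\partial_3^j\psi\|_{L^\infty_vL^2_h}$. In both cases \eqref{trace} gives the claim.
\end{proof}

Finally, we recall Friedrichs' commutator lemma \cite[Lemma 2.3]{Lions}.

\begin{lemma}\label{lem-fried}
Let $\eta_\varepsilon$ be a standard mollifier, $\uu\in W^{1,\infty}$ and $\phi\in L^2$. Then the $L^2$ norm of $\uu\cdot\nabla(\eta_\varepsilon*\phi)-\eta_\varepsilon*(\uu\cdot\nabla\phi)$ is at most $C\|\uu\|_{W^{1,\infty}}\|\phi\|$ and tends to $0$ as $\varepsilon\to0$.
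\end{lemma}

\section{Global existence for the nonlinear system}\label{sec-exist}

Let $c_0=P'(\bar\rho)^{1/2}$. Passing to the unknowns $(\rho/\bar\rho,\uu/c_0)$ and the time $c_0t$ multiplies $P$, $\mu$ and $\nu$ by positive constants, and reduces us to $\bar\rho=P'(\bar\rho)=1$. We assume this from now on. Put
\begin{gather*}
\varrho=\rho-1,\qquad U=(\varrho,\uu),\qquad \Lc\uu=\mu\Delta_h\uu+\nu\nabla\dv\uu,\\
f(\varrho)=\frac{P'(1+\varrho)}{1+\varrho}-1,\qquad g(\varrho)=\frac{\varrho}{1+\varrho}.
\end{gather*}
Then $f(0)=g(0)=0$, and the problem becomes
\begin{equation}\label{sys}
U_t=AU+S(U),\qquad U(0)=U_0,
\end{equation}
where
\[
AU=(-\dv\uu,\ \Lc\uu-\nabla\varrho),\qquad
S(U)=-\uu\cdot\nabla U-\big(\varrho\dv\uu,\ g(\varrho)\Lc\uu+f(\varrho)\nabla\varrho\big).
\]
Each component of $S(U)+\uu_h\cdot\nabla_hU$ is a linear combination of products
\begin{equation}\label{structure}
\phi\psi,\qquad \phi\in\{u_3,\ \varrho,\ f(\varrho),\ g(\varrho)\},\qquad \psi\text{ a component of }\nabla U\text{ or of }\Lc\uu.
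\end{equation}

Fix $N\ge3$ and define $E,D\ge0$ by
\[
E=\|U\|_{H^N},\qquad D^2=\|\nabla\varrho\|_{H^{N-1}}^2+\|\nabla_h\uu\|_{H^N}^2+\|\dv\uu\|_{H^N}^2 .
\]

\begin{lemma}\label{lem-S}
If $U\in H^{N+2}$ and $|\varrho|\le\frac12$, then
\[
\|S(U)\|_{H^{N-1}}\lesssim ED,\qquad|\langle S(U),U\rangle_N|\lesssim ED^2 .
\]
\end{lemma}

\begin{proof}
Clearly $\|(\nabla_hU,\Lc\uu)\|_{H^{N-1}}\lesssim D$. By \eqref{u3} and \eqref{comp}, the factors in \eqref{structure} satisfy $\|\nabla\phi\|_{H^{N-1}}\lesssim\min(E,D)$ and $\|\psi\|_{H^{N-1}}\lesssim\max(E,D)$. Hence \eqref{prod} with $m=N-1$ gives the first estimate. For the second, let $|\alpha|\le N$ and consider the terms of $S$ in turn.

\emph{Transport.} For a component $\chi$ of $U$, integration by parts gives
\begin{equation}\label{transport}
\langle\partial^\alpha(\uu\cdot\nabla\chi),\partial^\alpha\chi\rangle=\big\langle[\partial^\alpha,\uu]\cdot\nabla\chi-\tfrac12(\dv\uu)\,\partial^\alpha\chi,\ \partial^\alpha\chi\big\rangle .
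\end{equation}
Let $\chi=\varrho$. If $\alpha\ne0$, the right side is $O(ED^2)$ by \eqref{comm}. If $\alpha=0$, the left side is bounded by $\|\uu\|\|\nabla\varrho\|\|\varrho\|_{L^\infty}\lesssim ED^2$, thanks to \eqref{sup}.

For $\chi=u_i$, the right side of \eqref{transport} is a combination of the integrals
\[
\int(\dv\uu)\,\partial^\alpha u_i\,\partial^\alpha u_i\dd x,\qquad
\int\partial^\beta u_j\,\partial^{\alpha-\beta}\partial_ju_i\,\partial^\alpha u_i\dd x\quad(0\ne\beta\le\alpha).
\]
Each has a factor whose $H^1$ norm is $O(D)$. In the first integral it is $\dv\uu$. In the second it is $\partial^{\alpha-\beta}\partial_ju_i$ if $j\le2$, and $\partial^\beta u_3$ if $j=3$, by \eqref{u3}. The other two factors are derivatives of $\uu$ of order at most $N$, so \eqref{triple} gives the bound $CED^2$.

\emph{Viscosity.} Let $\zz=\partial^\alpha\uu$. Then $\partial^\alpha(g(\varrho)\Lc\uu)=[\partial^\alpha,g(\varrho)]\Lc\uu+g(\varrho)\Lc\zz$. The commutator is $O(D^2)$ in $L^2$ by \eqref{comm}, and $\|\zz\|\le E$. One integration by parts gives
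\[
|\langle g(\varrho)\Lc\zz,\zz\rangle|\lesssim\|g(\varrho)\|_{L^\infty}D^2+\|\nabla g(\varrho)\|_{L^\infty}DE\lesssim ED^2 .
\]

\emph{Remaining terms.} Write $f(\varrho)\nabla\varrho=\nabla(\varrho f_1(\varrho))$ with $f_1(\varrho)=\int_0^1f(s\varrho)\dd s$, and integrate by parts. By \eqref{prod} and \eqref{comp},
\[
|\langle\varrho\dv\uu,\varrho\rangle_N|+|\langle\varrho f_1(\varrho),\dv\uu\rangle_N|\lesssim D^2\cdot E+DE\cdot D.\qedhere
\]
\end{proof}

Lemma \ref{lem-S} yields existence and \eqref{energy}. For continuity in time and uniqueness we use a routine linear estimate, whose constants depend on the bounds for the coefficients.

\begin{lemma}\label{lem-linear}
Let $\rho>0$ be bounded and $\uu,\rho^{-1}\in L^\infty(0,T;W^{1,\infty})$. Suppose that $Z=(\sigma,\zz)$ solves
\begin{equation}\label{Z}
Z_t+\uu\cdot\nabla Z=R+(0,\ \rho^{-1}\Lc\zz-\nabla q),
\end{equation}
where $Z,\nabla_h\zz,\dv\zz,R,q\in L^2(0,T;L^2)$. Then $Z\in C([0,T];L^2)$, the function $\|Z\|^2$ is absolutely continuous, and
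\[
\ddt\|Z\|^2+c\|(\nabla_h\zz,\dv\zz)\|^2\le C\big(\|Z\|^2+\|q\|^2+\|R\|\|Z\|\big).
\]
\end{lemma}

\begin{proof}
The right side of \eqref{Z} equals $G_0+(0,\partial_1G_1+\partial_2G_2+\nabla G_3)$, where
\[
G_j=\mu\rho^{-1}\partial_j\zz\quad(j=1,2),\qquad G_3=\nu\rho^{-1}\dv\zz-q,\qquad|G_0-R|\le C|(\nabla_h\zz,\dv\zz)|.
\]
For any right side of this form, a solution that is smooth in $x$ satisfies
\begin{equation}\label{Zid}
\frac12\ddt\|Z\|^2=\big\langle\tfrac12Z\dv\uu+G_0,Z\big\rangle-\sum_{j=1}^2\langle G_j,\partial_j\zz\rangle-\langle G_3,\dv\zz\rangle .
\end{equation}
By Lemma \ref{lem-fried}, $Z^\varepsilon=\eta_\varepsilon*Z$ solves such an equation with $G_j^\varepsilon\to G_j$ in $L^2(0,T;L^2)$ for $0\le j\le3$. Applying \eqref{Zid} to $Z^\varepsilon-Z^{\varepsilon'}$, we see that $\|Z^\varepsilon-Z^{\varepsilon'}\|^2\to0$ in $W^{1,1}(0,T)$, hence uniformly. Thus $Z\in C([0,T];L^2)$, and \eqref{Zid} holds for $Z$. Young's inequality finishes the proof.
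\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1. Construction.}
Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$. The problem
\[
U_t=AU+J_nS(U),\qquad U(0)=J_nU_0,
\]
is a locally Lipschitz ordinary differential equation on $\{U\in J_nL^2:\|\varrho\|_{L^\infty}<\frac12\}$. Since $J_n$ is self-adjoint and commutes with derivatives, its solution $U=U^n$ satisfies
\begin{gather*}
\frac12\ddt E^2+\mu\|\nabla_h\uu\|_{H^N}^2+\nu\|\dv\uu\|_{H^N}^2=\langle S,U\rangle_N,\\
\ddt\langle\uu,\nabla\varrho\rangle_{N-1}+\|\nabla\varrho\|_{H^{N-1}}^2=\|\dv\uu\|_{H^{N-1}}^2+\langle\Lc\uu,\nabla\varrho\rangle_{N-1}+\langle S,(-\dv\uu,\nabla\varrho)\rangle_{N-1}.
\end{gather*}
For a small fixed $\kappa>0$, the functional $\mathcal E=\frac12E^2+\kappa\langle\uu,\nabla\varrho\rangle_{N-1}$ is comparable to $E^2$. By Young's inequality and Lemma \ref{lem-S}, it obeys
\[
\mathcal E'+cD^2\le CED^2 .
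\]
If $\delta_0$ is small, a continuity argument shows that $CE\le c/2$ and $|\varrho|\le\frac14$ persist. Hence $U^n$ is global and satisfies \eqref{energy} uniformly in $n$. Lemma \ref{lem-S} also gives $\|U^n_t\|_{H^{N-1}}\lesssim D$.

By the theorems of Rellich and Ascoli, a subsequence converges to some $U$ in $C([0,T];H^2(B))$ for every $T$ and every ball $B$. Then $S(U^n)\to S(U)$ in $C([0,T];L^2(B))$, and $S(U^n)$ is bounded in $L^\infty(0,\infty;L^2)$. So $U$ solves \eqref{sys}. By weak lower semicontinuity it satisfies \eqref{energy}, $|\varrho|\le\frac14$ and $U_t\in L^2(0,\infty;H^{N-1})$.

\smallskip
\textbf{Step 2. Continuity and uniqueness.}
With $\Pi(\varrho)=\int_0^\varrho(1+f(s))\dd s$, the system reads
\[
U_t+\uu\cdot\nabla U=\big(-\rho\dv\uu,\ \rho^{-1}\Lc\uu-\nabla\Pi(\varrho)\big).
\]
For $|\alpha|\le N$, the function $Z=\partial^\alpha U$ therefore solves \eqref{Z} with
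\[
q=\partial^\alpha\Pi(\varrho),\qquad R=-[\partial^\alpha,\uu]\cdot\nabla U-\big(\partial^\alpha(\rho\dv\uu),\ [\partial^\alpha,g(\varrho)]\Lc\uu\big).
\]
Both belong to $L^2(0,T;L^2)$ by Lemma \ref{lem-moser} and \eqref{energy}. Lemma \ref{lem-linear} gives $U\in C([0,\infty);H^N)$.

Let $\tilde U\in C([0,T];H^3)$ be any solution with $\inf\tilde\rho>0$ and $(\nabla_h\tilde\uu,\dv\tilde\uu)\in L^2(0,T;H^3)$. In the rest of this proof, constants may depend on these bounds. The difference $W=(b,\vv)=U-\tilde U$ solves \eqref{Z} with
\[
q=\Pi(\varrho)-\Pi(\tilde\varrho),\qquad R=-\vv\cdot\nabla\tilde U-\big(\rho\dv\vv+b\dv\tilde\uu,\ b(\rho\tilde\rho)^{-1}\Lc\tilde\uu\big).
\]
Apply $\partial^\alpha$ with $|\alpha|\le2$. By Lemma \ref{lem-moser}, $\|q\|_{H^2}\le C\|b\|_{H^2}$ and
\[
\|\partial^\alpha R\|+\|[\partial^\alpha,\uu]\cdot\nabla W\|+\|[\partial^\alpha,g(\varrho)]\Lc\vv\|\le C(1+\|\Lc\tilde\uu\|_{H^2})\|W\|_{H^2}+C\|(\nabla_h\vv,\dv\vv)\|_{H^2}.
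\]
Sum the inequalities of Lemma \ref{lem-linear} for $\partial^\alpha W$, and absorb the last term by Young's inequality. Since $\|\Lc\tilde\uu\|_{H^2}\in L^2(0,T)$, Gronwall's lemma yields
\begin{equation}\label{stab}
\|W(t)\|_{H^2}\le C_T\|W(s)\|_{H^2},\qquad0\le s\le t\le T.
\end{equation}
This proves uniqueness.

\smallskip
\textbf{Step 3. The solution is classical.}
This is immediate for $N\ge4$. To include $N=3$, take $\tilde U=U(\cdot+\tau)$ in \eqref{stab}, square, and integrate over $s\in(0,t)$:
\[
t\,\|U(t+\tau)-U(t)\|_{H^2}^2\le C_T^2\,\tau^2\|U_t\|_{L^2(0,\infty;H^2)}^2 .
\]
Thus $U_t$ is locally bounded in $H^2$ for $t>0$. By \eqref{sys} it is continuous in $H^1$, and hence in $H^{7/4}$ for $t>0$. The momentum equation shows that the same holds for $\Lc\uu$. It then holds for $\Delta_h\uu$, which is the image of $\Lc\uu$ under a bounded Fourier multiplier. Since $H^{7/4}$ embeds in the bounded continuous functions, every term of \eqref{NS} is continuous on $(0,\infty)\times\R^3$.
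\end{proof}

\section{Decay rates of the linearized system}\label{sec-lin}

\subsection{Splitting of the semigroup}
The Fourier multipliers $e^{tA}$ form a contraction semigroup on each $H^m$, because $\langle AU,U\rangle_m\le0$. Let $\mathbb P$ be the Leray projector, whose symbol is the orthogonal projection onto $\xi^\perp$.

\begin{lemma}\label{lem-split}
For $F=(F_0,\FF)\in L^2$ we have $e^{tA}F=V(t)+(0,\ww(t))$, where
\[
\ww(t)=\mathbb Pe^{\mu t\Delta_h}\FF,\qquad|\widehat V(t,\xi)|\lesssim e^{-c\omega t}|\widehat F(\xi)|,\qquad\omega=\frac{|\xi|^2}{1+|\xi|^2}.
\]
\end{lemma}

\begin{proof}
Write $e^{tA}F=(\varrho,\uu)$ and $\ww=\mathbb P\uu$. Then $\ww_t=\mu\Delta_h\ww$, which gives the formula for $\ww$. With $m=i\xi\cdot\hat\uu/|\xi|$ we have $|\widehat V|^2=|\hat\varrho|^2+|m|^2$ and
\[
\hat\varrho_t=-|\xi|m,\qquad m_t=|\xi|\hat\varrho-\lambda m,\qquad\lambda=\mu|\xi_h|^2+\nu|\xi|^2\sim|\xi|^2 .
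\]
Following \cite{UKS}, set $H=|\widehat V|^2-\kappa\omega|\xi|^{-1}\operatorname{Re}(\hat\varrho\,\overline m)$ with $0<\kappa\le1$. Then $H\sim|\widehat V|^2$ and
\begin{align*}
H_t&=-2\lambda|m|^2+\kappa\omega\Big(|m|^2-|\hat\varrho|^2+\frac{\lambda}{|\xi|}\operatorname{Re}(\hat\varrho\,\overline m)\Big)\\
&\le-2\lambda|m|^2-\frac{\kappa\omega}2|\hat\varrho|^2+\kappa\omega\Big(1+\frac{\lambda^2}{2|\xi|^2}\Big)|m|^2 .
\end{align*}
Since $\omega(1+\lambda^2|\xi|^{-2})\lesssim\lambda$, a small $\kappa$ gives $H_t\le-c\omega H$.
\end{proof}

\subsection{Time decay}
We measure both the data and the source in the norm
\[
\|F\|_X=\|F\|_{L^1}+\|F\|_{H^2}+\|\FF\|_Y,\qquad F=(F_0,\FF).
\]
Note that the density component $F_0$ is not required to lie in $Y$. The four quantities in Theorem \ref{thm2} and their exponents are
\begin{equation}\label{seminorms}
\begin{aligned}
p_1(U)&=\|U\|_{H^2},& r_1&=\tfrac12,\\
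p_2(U)&=\|(\varrho,u_3)\|,& r_2&=\tfrac34,\\
p_3(U)&=\|\nabla_h\uu\|_{H^1},& r_3&=1,\\
p_4(U)&=\|(\nabla\varrho,\dv\uu)\|_{H^1}+\|\nabla_h^2\uu\|,\qquad& r_4&=\tfrac98.
\end{aligned}
\end{equation}
Each $p_j$ is a continuous seminorm on $H^2$.

\begin{proposition}\label{prop-lin}
For $1\le j\le4$ and $t\ge0$ we have $p_j(e^{tA}F)\lesssim(1+t)^{-r_j}\|F\|_X$.
\end{proposition}

\begin{proof}
For $t\le1$ use the contraction property in $H^2$. Let $t\ge1$, and let $V$ and $\ww$ be as in Lemma \ref{lem-split}. For $0\le k\le2$,
\[
\|\nabla^kV\|^2\lesssim\|F\|_{L^1}^2\int_{|\xi|\le1}|\xi|^{2k}e^{-c|\xi|^2t}\dd\xi+e^{-ct}\|F\|_{H^2}^2\lesssim t^{-\frac32-k}\|F\|_X^2 .
\]
So $p_1(V)$ and $p_2(V)$ decay like $t^{-3/4}$, while $p_3(V)$ and $p_4(V)$ decay like $t^{-5/4}$.

The projector $\mathbb P$ is bounded on $L^2$. The $L^1$--$L^2$ estimate for the heat flow on each horizontal plane therefore gives
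\[
\|\nabla_h^l\partial_3^k\ww\|\lesssim t^{-\frac{1+l}2}\|\FF\|_Y,\qquad l\ge0,\quad0\le k\le2 .
\]
As $\dv\ww=0$, this gives the required bounds for $p_1$, $p_3$ and $p_4$ of $(0,\ww)$.

It remains to estimate $w_3$. The projection of $(0,0,1)$ onto $\xi^\perp$ has length $|\xi_h|/|\xi|$. Integrating first in $\xi_3$, we find
\[
\|w_3\|^2\lesssim\|\FF\|_{L^1}^2\int_{\R^3}\frac{|\xi_h|^2}{|\xi|^2}e^{-2\mu|\xi_h|^2t}\dd\xi
=\pi\|\FF\|_{L^1}^2\int_{\R^2}|\xi_h|e^{-2\mu|\xi_h|^2t}\dd\xi_h\lesssim t^{-\frac32}\|\FF\|_{L^1}^2 .\qedhere
\]
\end{proof}

\section{Nonlinear stability of the equilibrium}\label{sec-nonlin}

Let $0<\delta\le\delta_0$ be as in Theorem \ref{thm2}, and let $U$, $E$ and $D$ be as in Section \ref{sec-exist} with $N=4$. (If $\delta=0$, then $U=0$.) By \eqref{energy},
\begin{equation}\label{top}
\sup_{t\ge0}\|U(t)\|_{H^4}+\|D\|_{L^2(0,\infty)}\lesssim\delta .
\end{equation}
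Define the continuous nondecreasing function
\[
M(t)=\delta+\max_{1\le j\le4}\ \sup_{0\le s\le t}(1+s)^{r_j}p_j(U(s)).
\]

\subsection{Estimate of the source term}

\begin{proposition}\label{prop-source}
For almost every $t\ge0$,
\[
\|S(U(t))\|_X\lesssim(1+t)^{-\frac98}M(t)\big(M(t)+D(t)\big).
\]
\end{proposition}

\begin{proof}
Write $M=M(t)$ and $K=M(t)+D(t)$. By the definition of $M$,
\[
\|U\|_{H^2}\le M(1+t)^{-\frac12},\qquad\|(\nabla\varrho,\nabla_h\uu,\dv\uu)\|_{H^1}\lesssim M(1+t)^{-1}.
\]
Interpolating these bounds with $\|U\|_{H^4}\lesssim M$ and $\|(\nabla_h\uu,\dv\uu)\|_{H^4}\lesssim D$, we get
\begin{gather}
\|U\|_{H^3}\lesssim M(1+t)^{-\frac14},\qquad\|\nabla\varrho\|_{H^2}\lesssim M(1+t)^{-\frac12},\label{int1}\\
\|(\nabla_h\uu,\dv\uu)\|_{H^k}\lesssim K(1+t)^{-\frac{4-k}3},\qquad k=2,3.\label{int2}
\end{gather}
We now estimate the three kinds of terms in $S(U)$.

\smallskip
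\emph{The products $\phi\psi$ in \eqref{structure}.} By \eqref{u3}, \eqref{comp} and the definition of $M$,
\[
\|\nabla\phi\|_{H^1}\lesssim M(1+t)^{-1},\qquad\|\phi\|_{H^2}\lesssim M(1+t)^{-\frac34}.
\]
For the other factor, \eqref{int1} and \eqref{int2} with $k=3$ give
\[
\|\psi\|\lesssim\|U\|_{H^2}\le M(1+t)^{-\frac12},\qquad\|\psi\|_{H^2}\lesssim K(1+t)^{-\frac14}.
\]
Hence $\|\phi\psi\|_{L^1}\lesssim M^2(1+t)^{-5/4}$ and, by Lemma \ref{lem-Y},
\[
\|\phi\psi\|_{H^2}+\|\phi\psi\|_Y\lesssim MK(1+t)^{-\frac38-\frac12-\frac14}=MK(1+t)^{-\frac98}.
\]

\smallskip
\emph{The term $\uu_h\cdot\nabla_h\uu$.} By the Cauchy--Schwarz inequality, Lemma \ref{lem-Y} and \eqref{int2} with $k=2$, its norms in $L^1$, $H^2$ and $Y$ are bounded by a multiple of
\[
\|\uu\|_{H^2}\|\nabla_h\uu\|_{H^2}\lesssim MK(1+t)^{-\frac12-\frac23}=MK(1+t)^{-\frac76}.
\]

\smallskip
\emph{The term $\uu_h\cdot\nabla_h\varrho$.} It occurs only in the density equation, so its $Y$ norm is not needed. Its $L^1$ norm is at most $\|\uu\|\|\nabla\varrho\|\lesssim M^2(1+t)^{-3/2}$. By \eqref{sup}, $\|\uu\|_{L^\infty}\lesssim M(1+t)^{-5/6}$. By Agmon's inequality and \eqref{int1}, $\|\nabla\varrho\|_{L^\infty}\lesssim M(1+t)^{-3/4}$. Therefore \eqref{prod} gives
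\[
\|\uu_h\cdot\nabla_h\varrho\|_{H^2}\lesssim\|\uu\|_{L^\infty}\|\nabla\varrho\|_{H^2}+\|\uu\|_{H^2}\|\nabla\varrho\|_{L^\infty}\lesssim M^2(1+t)^{-\frac54}.
\]
All the resulting exponents are at least $9/8$, and $M\le K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Since $U\in C([0,\infty);H^4)$, we have $S(U)\in C([0,\infty);H^2)$, and Duhamel's formula
\[
U(t)=e^{tA}U_0+\int_0^te^{(t-s)A}S(U(s))\dd s
\]
holds in $H^2$. As $\|U_0\|_X\le\delta$, Propositions \ref{prop-lin} and \ref{prop-source} give, for $1\le j\le4$,
\begin{equation}\label{duhamel}
p_j(U(t))\lesssim\delta(1+t)^{-r_j}+M(t)\int_0^t(1+t-s)^{-r_j}(1+s)^{-\frac98}\big(M(t)+D(s)\big)\dd s .
\end{equation}
Recall that $r_j\le\frac98$. Considering $s\le t/2$ and $s\ge t/2$ separately, we see that
\[
(1+t-s)^{-r_j}(1+s)^{-\frac98}\lesssim(1+t)^{-r_j}\Big[(1+s)^{-\frac98}+(1+t-s)^{-\frac98}\Big].
\]
The bracket is bounded in $L^1(0,t)$ and in $L^2(0,t)$, uniformly in $t$. Moreover $\|D\|_{L^2(0,\infty)}\lesssim M(t)$ by \eqref{top}. So the integral in \eqref{duhamel} is at most $C(1+t)^{-r_j}M(t)$. Consequently there is a constant $C_1$ such that
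\[
M(0)\le C_1\delta,\qquad M(t)\le C_1\delta+C_1M(t)^2\quad\text{for all }t\ge0 .
\]
Choose $\delta_1\le\delta_0$ with $4C_1^2\delta_1<1$. For $\delta\le\delta_1$, the second inequality excludes the value $M(t)=2C_1\delta$. By continuity, $M(t)<2C_1\delta$ for all $t\ge0$. In view of \eqref{seminorms}, this is the assertion of Theorem \ref{thm2}.\hfill$\square$

\end{document}
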